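\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{A short proof of $L^p$ convergence and its critical rate\\
for a branching process in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W_n$ be the normalized population size of a supercritical branching process
in a random environment. Huang and Liu characterized the quenched $L^p$
convergence of $W_n$, $p>1$, and determined its critical exponential rate under
the quenched and the annealed laws. We give a short proof of these theorems. It
combines the Marcinkiewicz--Zygmund inequality with two linear recursions, and
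needs no auxiliary martingale, size-biasing or induction on the order of the
moments. It also gives the quenched critical rate under a weaker hypothesis.
\end{abstract}

\section{Introduction and main results}

Let $\xi=(\xi_0,\xi_1,\dots)$ be a stationary ergodic sequence, the
\emph{environment}, in which each $\xi_n$ specifies an offspring law on
$\{0,1,2,\dots\}$ with mean $m_n\in(0,\infty)$. The associated branching process
in a random environment (BPRE) is given by
\begin{equation}\label{def}
Z_0=1,\qquad Z_{n+1}=\sum_{i=1}^{Z_n}X_{n,i}\quad(n\geq0),
\end{equation}
where, conditionally on $\xi$, the $X_{n,i}$ are independent and $X_{n,i}$ has
the law specified by $\xi_n$. We write $\PP_\xi$ for this conditional
(\emph{quenched}) law and $\PP$ for its average over $\xi$ (the \emph{annealed}
law). The corresponding expectations are $\E_\xi$ and $\E$, and the $L^p$ norms,
possibly infinite, are $\|\cdot\|_{p,\xi}$ and $\|\cdot\|_p$. Put
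\[
P_0=1,\qquad P_n=m_0\cdots m_{n-1}=\E_\xi Z_n,\qquad W_n=Z_n/P_n .
\]
Under either law $(W_n)$ is a non-negative martingale of mean one, so it has a
finite almost sure (a.s.) limit $W$. Our standing assumption is that
$\E\log m_0$ exists and is positive:
\[
m:=\exp(\E\log m_0)\in(1,\infty].
\]
When $m=\infty$ we read $m^{s}=\infty$ and $m^{-s}=0$ for $s>0$. The symbols
$\wedge$ and $\vee$ denote minimum and maximum, and $\log^{\pm}$ are the positive
and negative parts of $\log$.

The results below are due to Huang and Liu (2014, \cite{HL}, Theorems 1.1, 1.2,
1.5 and Corollary 1.3), up to the small improvements indicated after the
statements. Our contribution is the proof. The first result is a criterion for
quenched convergence.

\begin{thm}[Quenched $L^p$ convergence]\label{T1}
For $p>1$, the conditions
\[
\begin{array}{ll}
(i)\ \E\log\E_\xi W_1^p<\infty; & (ii)\ \sup_n\E_\xi W_n^p<\infty\ \text{a.s.};\\[2pt]
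(iii)\ W_n\to W\text{ in }L^p(\PP_\xi)\text{ for almost all }\xi;\quad
 & (iv)\ 0<\E_\xi W^p<\infty\ \text{a.s.}
\end{array}
\]
satisfy $(i)\Rightarrow(ii)\Leftrightarrow(iii)\Leftrightarrow(iv)$. When the
$\xi_n$ are i.i.d.\ and $m<\infty$, also $(ii)\Rightarrow(i)$.
\end{thm}

The second gives the speed of this convergence.

\begin{thm}[Quenched rate]\label{T2}
Let $p>1$ and $\rho>1$.
\begin{itemize}
\item[(a)] If $\E\log\E_\xi W_1^p<\infty$ and $\rho<m^{1-1/p}\wedge m^{1/2}$, then
$\rho^n\|W-W_n\|_{p,\xi}\to0$ a.s.
\item[(b)] If $\E\log\E_\xi W_1^{p\vee2}<\infty$ and $\PP(W_1=1)<1$, then a.s.
\[
\limsup_{n\to\infty}\rho^n\|W-W_n\|_{p,\xi}=
\begin{cases}0&\text{if }\rho<m^{1/2},\\ \infty&\text{if }\rho>m^{1/2}.\end{cases}
\]
\end{itemize}
\end{thm}

In \cite{HL}, part (b) is proved, with ``$>0$'' in place of ``$=\infty$'', under
the conditions $\E\log^+\E_\xi|W_1-1|^{p\vee2}<\infty$ and
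$\E\log^-\E_\xi|W_1-1|^{p\wedge2}<\infty$. The first is equivalent to our moment
condition. The second is stronger than $\PP(W_1=1)<1$, which only excludes the
case $W_n\equiv1$.

\begin{co}[Almost sure rate]\label{C}
Let $p\in(1,2)$, $1/p+1/q=1$ and $m<\infty$. If $\E\log\E_\xi W_1^p<\infty$, then
$W-W_n=o(m^{-n/(q+\varepsilon)})$ a.s.\ for every $\varepsilon>0$.
\end{co}

As in \cite{HL}, this holds because
$\E_\xi\sum_n m^{n/(q+\varepsilon)}|W-W_n|<\infty$ a.s., by Theorem \ref{T2}(a)
with any $\rho$ strictly between $m^{1/(q+\varepsilon)}$ and $m^{1/q}$.

\medskip
The annealed behaviour in an i.i.d.\ environment is governed by the two numbers
\[
\alpha=\E m_0^{-p/2},\qquad \beta=\E m_0^{1-p}.
\]
Guivarc'h and Liu (2001, \cite{GL}) proved that $W_n$ converges in $L^p(\PP)$
exactly when $\E W_1^p<\infty$ and $\beta<1$. We shall not use their result.

\begin{thm}[Annealed rate]\label{T3}
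Let the $\xi_n$ be i.i.d., $p>1$ and $\rho>1$. Define
\[
\rho_0=\beta^{-1/p},\quad \rho_c=\alpha^{-1/p}\quad\text{if }p<2;\qquad
\rho_0=\rho_c=(\alpha\vee\beta)^{-1/p}\quad\text{if }p\geq2.
\]
\begin{itemize}
\item[(a)] If $\E W_1^p<\infty$ and $\beta<1$, then $\rho_0>1$, and
$\rho^n\|W-W_n\|_p\to0$ whenever $\rho<\rho_0$.
\item[(b)] Suppose that $\PP(W_1=1)<1$ and that one of the following holds:
\begin{itemize}
\item[(i)] $p<2$, $\E(\E_\xi W_1^2)^{p/2}<\infty$ and $\E[m_0^{-p/2}\log m_0]>0$;
\item[(ii)] $p\geq2$ and $\E W_1^p<\infty$.
\end{itemize}
Then
\[
\limsup_{n\to\infty}\rho^n\|W-W_n\|_p=
\begin{cases}0&\text{if }\rho<\rho_c,\\ \infty&\text{if }\rho>\rho_c.\end{cases}
\]
\end{itemize}
\end{thm}

Here too \cite{HL} has ``$>0$'' in place of ``$=\infty$''. In case (i) it also
assumes $\E[m_0^{-p/2-1}Z_1\log^+Z_1]<\infty$, which turns out to be redundant
(see the remark after Lemma \ref{Lsmall}).

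\medskip
The proof in \cite{HL} follows Alsmeyer, Iksanov, Polotskiy and R\"osler (2009,
\cite{AIPR}) in applying Burkholder's inequality to the martingale
$\sum_{k\leq n}\rho^k(W_{k+1}-W_k)$. Its quenched part uses an induction over
$p\in(2^b,2^{b+1}]$ and a zero--one law. Its annealed part uses a distributional
equation for the size-biased law of $W_n$, a second induction on the order of the
moments, and the Kesten--Stigum theorem for BPRE. Wang and Huang (2015, \cite{WH})
follow this scheme for branching random walks, and the dyadic induction and the
zero--one law reappear in recent work on multi-type processes (2026, \cite{XLL}
and \cite{XWL} respectively).

None of these tools is used here. We apply the root test to the norms of
$D_n=W_{n+1}-W_n$. The difficulty is that for $p>2$ these norms involve the moment
of order $p/2$ of $W_n$, which is what leads to the two inductions. Two
observations remove it.
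\begin{itemize}
\item Under $\PP_\xi$, we bound this moment by the \emph{higher} moment of order
$p$. This gives $\|W_{n+1}\|_{p,\xi}\leq(1+a_n)\|W_n\|_{p,\xi}$ with
$\sum a_n<\infty$, for every $p>1$ at once (Lemma \ref{Lprod}).
\item Under $\PP$, large populations obey the law of large numbers and small ones
are controlled by the \emph{first} moment, which is explicit. For
$u_n=\E[P_n^{-p}Z_n^{p/2}]$ and $\lambda>\alpha\vee\beta$ this gives
$u_{n+1}\leq\lambda u_n+K\beta^n$ (Lemma \ref{Llarge}).
\end{itemize}

Several steps are borrowed. Estimating $D_n$ as a sum of independent variables is
standard (see Liu \cite{Liu} and Grama, Liu and Pin \cite{GLP}), and
\eqref{two} below is a variant of Lemma 2.4 of \cite{HL}. The argument for
$(iv)\Rightarrow(ii)$, the quantity $u_n$ and the change of environment law in
Lemma \ref{Lsmall} come from \cite{HL}. The argument closest to Lemma \ref{Llarge}
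is that of Buraczewski and Dyszewski (\cite{BD}, Section 3.1), who estimate the
moments of $Z_n$ by splitting off the last generation and then use a dyadic
induction. We close the recursion instead by a drift inequality of the kind
familiar for Markov chains \cite{MT}. All the borrowed steps are proved below.

Section \ref{S2} treats a fixed environment. It replaces the preliminary series
criteria of \cite[Section 2]{HL}, which we neither use nor reprove. Theorems
\ref{T1} and \ref{T2} are proved in Section \ref{S3}, and Theorem \ref{T3} in
Section \ref{S4}.

\section{Branching process in a varying environment}\label{S2}

In this section $\xi$ is an arbitrary fixed sequence. From now on we write
\[
r=p\wedge2,\qquad D_n=W_{n+1}-W_n,\qquad
\sigma_n(s)=\|X_{n,1}/m_n-1\|_{s,\xi}\quad(s\geq1).
\]
Note that $\sigma_n(s)$ is a function of $\xi_n$. We use the
Marcinkiewicz--Zygmund inequality (\cite{CT}, Section 10.3): for $p>1$ there are
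$c_p,C_p\in(0,\infty)$, depending only on $p$, such that independent centred
variables $Y_1,\dots,Y_k$ on any probability space satisfy
\begin{equation}\label{MZ}
c_p\|Q\|_p\leq\|Y_1+\dots+Y_k\|_p\leq C_p\|Q\|_p,\qquad
Q=(Y_1^2+\dots+Y_k^2)^{1/2}.
\end{equation}

\begin{lem}[One increment]\label{Linc}
For $p>1$ and $n\geq0$,
\begin{gather}
c_p\,\sigma_n(r)\,\|Z_n^{1/2}\|_{p,\xi}\ \leq\ P_n\|D_n\|_{p,\xi}\ \leq\
C_p\,\sigma_n(p)\,\|Z_n^{1/r}\|_{p,\xi},\label{two}\\
\sigma_n(p)\,\PP_\xi(Z_n\geq1)^{1/p}\ \leq\ P_n\|D_n\|_{p,\xi}.\label{one}
\end{gather}
\end{lem}

\begin{proof}
Let $Y_i=X_{n,i}/m_n-1$ and $M_k=Y_1+\dots+Y_k$. Then $P_nD_n=M_{Z_n}$, and $Z_n$
is independent of the $Y_i$. Fix $k\geq1$ and put $R=\sum_{i\leq k}|Y_i|^r$.
Comparing the $\ell^2$ and $\ell^r$ norms on $\mathbb R^k$ gives
$k^{1/2-1/r}R^{1/r}\leq Q\leq R^{1/r}$. As $p/r\geq1$, the inequalities of Jensen
and Minkowski give
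\[
k\,\sigma_n(r)^r=\E_\xi R\leq\|R\|_{p/r,\xi}\leq k\,\sigma_n(p)^r .
\]
Since $\|R^{1/r}\|_{p,\xi}=\|R\|_{p/r,\xi}^{1/r}$, we deduce from \eqref{MZ} that
\begin{equation}\label{sum}
c_p\,\sigma_n(r)\,k^{1/2}\leq\|M_k\|_{p,\xi}\leq C_p\,\sigma_n(p)\,k^{1/r}.
\end{equation}
Also $\sigma_n(p)\leq\|M_k\|_{p,\xi}$, because $Y_1=\E_\xi[M_k\mid Y_1]$. Raise
these bounds to the power $p$, multiply by $\PP_\xi(Z_n=k)$ and sum over $k\geq1$.
\end{proof}

\begin{lem}[Boundedness in $L^p$]\label{Lprod}
Let $p>1$ and $a_n=C_p\,\sigma_n(p)P_n^{1/r-1}$. If $A=\sum_na_n<\infty$, then for
all $n$,
\[
\|W_n\|_{p,\xi}\leq e^A\qquad\text{and}\qquad\|D_n\|_{p,\xi}\leq e^Aa_n .
\]
\end{lem}

\begin{proof}
By Jensen's inequality and $\|W_n\|_{p,\xi}\geq\E_\xi W_n=1$,
\[
\|W_n^{1/r}\|_{p,\xi}\leq\|W_n\|_{p,\xi}^{1/r}\leq\|W_n\|_{p,\xi}.
\]
So \eqref{two} yields $\|D_n\|_{p,\xi}\leq a_n\|W_n\|_{p,\xi}$, whence
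$\|W_{n+1}\|_{p,\xi}\leq(1+a_n)\|W_n\|_{p,\xi}$. Both claims follow, since $W_0=1$
and $\prod_n(1+a_n)\leq e^A$.
\end{proof}

The next lemma uses only the a.s.\ convergence of $W_n$, so we state it for both
laws.

\begin{lem}[Root test]\label{Lroot}
Let $\|\cdot\|$ be $\|\cdot\|_{p,\xi}$ or $\|\cdot\|_p$, and let
$\delta=\limsup_n\|D_n\|^{1/n}$. For $\rho>1$,
\[
\limsup_{n\to\infty}\rho^n\|W-W_n\|=
\begin{cases}0&\text{if }\rho\delta<1,\\ \infty&\text{if }\rho\delta>1.\end{cases}
\]
\end{lem}

\begin{proof}
If $\delta<\theta<1/\rho$, then
$\|W-W_n\|\leq\sum_{k\geq n}\|D_k\|\leq\theta^n/(1-\theta)$ for large $n$. This
gives the first case. If the upper limit is finite, then
$\|D_n\|\leq\|W-W_n\|+\|W-W_{n+1}\|=O(\rho^{-n})$, so $\rho\delta\leq1$. This gives
the second.
\end{proof}

\section{Quenched $L^p$ convergence and its rate for BPRE; Proofs of Theorems
\ref{T1} and \ref{T2}}\label{S3}

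Now let $\xi$ be random, and put
$\delta_\xi(p)=\limsup_n\|D_n\|_{p,\xi}^{1/n}$. By the ergodic theorem,
$P_n^{1/n}\to m$ a.s. Since $\|W_1\|_{p,\xi}\geq1$ differs from $\sigma_0(p)$ by
at most $1$, and the $\sigma_n(p)$ are identically distributed, for each fixed
$t\in(1,\infty)$ we have
\begin{equation}\label{BC}
\E\log\E_\xi W_1^p<\infty\iff\E\log^+\sigma_0(p)<\infty
\iff\sum_n\PP(\sigma_n(p)>t^n)<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
$(i)\Rightarrow(ii)$. By \eqref{BC} and the Borel--Cantelli lemma, a.s.\ all the
$\sigma_n(p)$ are finite and $\limsup_n\sigma_n(p)^{1/n}\leq1$. Hence
$\limsup_na_n^{1/n}\leq m^{1/r-1}<1$, and Lemma \ref{Lprod} applies. It gives
(ii), and also shows that
\begin{equation}\label{up}
\E\log\E_\xi W_1^p<\infty\quad\Longrightarrow\quad
\delta_\xi(p)\leq m^{1/(p\wedge2)-1}\quad\text{a.s.}
\end{equation}

$(ii)\Rightarrow(iii)\Rightarrow(iv)$. A martingale bounded in $L^p$ converges in
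$L^p$, and this convergence gives $W\in L^p(\PP_\xi)$ and $\E_\xi W=1$.

$(iv)\Rightarrow(ii)$. Let $T^n\xi=(\xi_n,\xi_{n+1},\dots)$. Given $\xi$ and
$Z_n$, the variable $P_nW$ is distributed as a sum of $Z_n$ independent variables
with law $\PP_{T^n\xi}(W\in\cdot)$. Thus $\E_\xi[W\mid Z_n]=W_n\E_{T^n\xi}W$.
Taking expectations shows that $\E_{T^n\xi}W=\E_\xi W$, which is positive by (iv).
By Jensen's inequality, $\|W_n\|_{p,\xi}\leq\|W\|_{p,\xi}/\E_\xi W$ for all $n$.

$(ii)\Rightarrow(i)$ when the $\xi_n$ are i.i.d.\ and $m<\infty$. Almost surely,
$\|D_n\|_{p,\xi}$ is bounded by (ii), and
$\PP_\xi(Z_n\geq1)\geq\PP_\xi(W>0)>0$ by (iv). So \eqref{one} gives
$\sigma_n(p)=O(P_n)$ a.s. Therefore a.s.\ only finitely many of the independent
events $\{\sigma_n(p)>(2m)^n\}$ occur. Their probabilities are summable by the
second Borel--Cantelli lemma, and \eqref{BC} gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
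Part (a) follows from \eqref{up} and Lemma \ref{Lroot}. For (b), by the same lemma
it is enough to show that $\delta_\xi(p)=m^{-1/2}$ a.s. Applying \eqref{up} with
exponent $p\vee2$ gives $\delta_\xi(p)\leq\delta_\xi(p\vee2)\leq m^{-1/2}$. In the
other direction, \eqref{two} reads
\[
\|D_n\|_{p,\xi}\geq c_p\,\sigma_n(r)\,P_n^{-1/2}\,(\E_\xi W_n^{p/2})^{1/p}.
\]
By Fatou's lemma and Theorem \ref{T1},
$\liminf_n\E_\xi W_n^{p/2}\geq\E_\xi W^{p/2}>0$ a.s. As $\PP(W_1=1)<1$, there is
$\varepsilon>0$ with $\PP(\sigma_0(r)>\varepsilon)>0$, and by ergodicity
$\sigma_n(r)>\varepsilon$ for infinitely many $n$, a.s. Taking $n$th roots along
these $n$ gives $\delta_\xi(p)\geq m^{-1/2}$.
\end{proof}

\section{Annealed moments and annealed rate for BPRE; Proof of Theorem
\ref{T3}}\label{S4}

In this section the $\xi_n$ are i.i.d.\ and $\E W_1^p<\infty$. The latter holds in
every case of Theorem \ref{T3}; in case (b)(i) it follows from Jensen's
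inequality. Put
\[
u_n=\E[P_n^{-p}Z_n^{p/2}]=\E[P_n^{-p/2}W_n^{p/2}],
\]
and note that $\E P_n^{-p/2}=\alpha^n$ and $\E[P_n^{-p}Z_n]=\beta^n$. Divide
\eqref{two} by $P_n$, raise it to the power $p$ and average over $\xi$. Since
$P_n$ and the quenched law of $Z_n$ depend only on $\xi_0,\dots,\xi_{n-1}$, which
are independent of $\xi_n$, we obtain
\begin{equation}\label{ann}
c\,u_n\leq\E|D_n|^p\leq
\begin{cases}C\beta^n&\text{if }p<2,\\ C u_n&\text{if }p\geq2.\end{cases}
\end{equation}
Here $c=c_p^p\,\E\sigma_0(r)^p$ and $C=C_p^p\,\E|W_1-1|^p$ are finite, and $c>0$
if $\PP(W_1=1)<1$. It remains to estimate $u_n$.

\subsection{The moments $u_n$: case $p\geq2$}

\begin{lem}\label{Llarge}
If $p\geq2$, then $\lim_nu_n^{1/n}=\alpha\vee\beta<\infty$.
\end{lem}

\begin{proof}
Let $s=p/2\geq1$. We have $Z_n^s\geq Z_n$ because $Z_n$ is an integer, and
$\E_\xi Z_n^s\geq P_n^s$ by Jensen's inequality. Hence
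$u_n\geq(\alpha\vee\beta)^n$. In particular
$\alpha\vee\beta\leq u_1\leq\E W_1^p<\infty$.

For the upper bound, let
\[
S_k=X_{0,1}+\dots+X_{0,k},\qquad g(k)=\E[m_0^{-p}S_k^s].
\]
For almost all $\xi$, \eqref{sum} gives the law of large numbers
$\|S_k/k-m_0\|_{p,\xi}=O(k^{-1/2})$, so $\E_\xi(S_k/k)^s\to m_0^s$. By convexity,
$m_0^{-p}\E_\xi(S_k/k)^s\leq m_0^{-p}\E_\xi Z_1^s$, and the right side has
expectation $u_1<\infty$. So $g$ is finite and, by dominated convergence,
$g(k)/k^s\to\alpha$.

Fix $\lambda>\alpha\vee\beta$. Then $g(k)\leq\lambda k^s$ for all but finitely
many $k$. As $g(0)=0$, there is a constant $K\geq0$ such that
\[
g(k)\leq\lambda k^s+Kk\qquad\text{for all }k\geq0.
\]
Under $\PP$, the family $(m_n,X_{n,1},X_{n,2},\dots)$ is independent of
$(P_n,Z_n)$ and its law does not depend on $n$. So by \eqref{def},
\[
u_{n+1}=\E[P_n^{-p}g(Z_n)]\leq\lambda u_n+K\beta^n .
\]
Dividing by $\lambda^{n+1}$ and summing, we get
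$\lambda^{-n}u_n\leq1+K/(\lambda-\beta)$. Thus $\limsup_nu_n^{1/n}\leq\lambda$ for
every $\lambda>\alpha\vee\beta$.
\end{proof}

\subsection{The moments $u_n$: case $p\in(1,2)$}

Here only a lower bound is needed. It comes from Theorem \ref{T1}, applied to
another environment.

\begin{lem}\label{Lsmall}
Under condition (i) of Theorem \ref{T3}(b), $\alpha<\infty$ and
$\liminf_n\alpha^{-n}u_n>0$.
\end{lem}

\begin{proof}
Let $U=m_0^{-p/2}$ and $V=(\E_\xi W_1^2)^{p/2}\geq1$. The hypotheses say that
$\E V<\infty$ and $\E[U\log U]<0$. From $Z_1^2\geq Z_1$ we get $U\leq V$, so
$\alpha=\E U<\infty$. From $\log(V/U)\leq V/U$ we get
\begin{equation}\label{ent}
\E[U\log V]\leq\E[U\log U]+\E V<\infty .
\end{equation}
Let $\tilde\PP$ be the annealed law obtained by keeping the quenched laws
$\PP_\xi$ and taking the $\xi_n$ i.i.d.\ with density $U/\alpha$ with respect to
the original law of $\xi_0$. Then
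$\tilde\E\log m_0=\alpha^{-1}\E[U\log m_0]>0$, and
$\tilde\E\log\E_\xi W_1^2<\infty$ by \eqref{ent}. Theorem \ref{T1} with exponent
$2$ therefore gives $\tilde\PP(W>0)>0$. The joint density of
$(\xi_0,\dots,\xi_{n-1})$ is $P_n^{-p/2}/\alpha^n$, so
$\alpha^{-n}u_n=\tilde\E W_n^{p/2}$. By Fatou's lemma the lower limit of this
sequence is at least $\tilde\E W^{p/2}>0$.
\end{proof}

\noindent\textbf{Remark.} Jensen's inequality for the probability
$W_1\,d\PP_\xi$ gives $\E_\xi[W_1\log^+Z_1]\leq\log m_0+\frac2p\log V$. As
$U\log m_0$ is bounded above, \eqref{ent} implies the additional hypothesis
$\E[m_0^{-p/2-1}Z_1\log^+Z_1]<\infty$ made in \cite{HL}.

\subsection{Exponential rate of $W_n$}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\delta=\limsup_n\|D_n\|_p^{1/n}$. By Lemma \ref{Lroot}, we have to show that
$\delta\leq1/\rho_0<1$ in (a), and that $\delta=1/\rho_c$ in (b).

Let $p\geq2$. By \eqref{ann} and Lemma \ref{Llarge},
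$\delta^p\leq\alpha\vee\beta$, with equality if $\PP(W_1=1)<1$. If $\beta<1$, then
$\alpha\leq\beta^{p/(2p-2)}<1$ by Jensen's inequality, so $\rho_0>1$. This proves
(a) and (b).

Let $p<2$. Then \eqref{ann} gives $\delta^p\leq\beta$, which proves (a). In (b),
\eqref{ann} and Lemma \ref{Lsmall} give $\delta^p\geq\alpha$. Finally, additivity
of variances yields
$\|D_n\|_{p,\xi}\leq\|D_n\|_{2,\xi}=\sigma_n(2)P_n^{-1/2}$, so that
\[
\E|D_n|^p\leq\alpha^n\,\E\sigma_0(2)^p\leq\alpha^n\,\E(\E_\xi W_1^2)^{p/2}.
\]
Hence $\delta^p=\alpha$.
\end{proof}

\end{document}
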